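\RequirePackage{fix-cm}
\documentclass[twocolumn]{svjour3}
\smartqed
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\expected}[1]{\langle #1 \rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Saturation of four-component unitary fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Four-component fermions with resonant interactions are the cold-atom counterpart of nuclear matter.
Unlike the two-component gas, they collapse unless a three-body repulsion is added, and it has been conjectured that this one force sets the energy scale of every nucleus.
In this work, we prove two-sided bounds of this kind for any number of particles.
We consider contact interactions on a lattice and a short-ranged repulsion that acts only among three different components.
At unitarity, the binding energy lies between $N_3B_3$ and a constant times $N_3B_3$, where $B_3$ is the trimer binding energy and $N_3$ is the third largest population.
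The constant does not depend on the particle numbers, the cutoff, or the strength of the repulsion.
Hence, the system saturates, and no force involving four or more bodies is needed to prevent its collapse.
We also obtain a lower bound on the equation of state, which allows for a bound deuteron and limits the saturation density.
Finally, we discuss the consequences for symmetric and asymmetric nuclear matter.

\keywords{Cold atoms \and Unitary Fermi gas \and Nuclear saturation \and Efimov effect}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Cold Fermi gases and low-energy nuclear systems can be compared because, in both, the scattering length is much larger than the range of the interaction.
The review by Madeira and Bagnato \cite{Madeira2021} develops this comparison for two components, which correspond to neutron matter, and identifies the four-component gas as the step that is missing to reach nuclei.

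The difficulty appears already with three particles.
Three different fermions with zero-range attraction have no ground state \cite{Thomas1935,Efimov1970}, and a three-body force must be included at leading order in the effective field theory (EFT) \cite{Bedaque1999}.
This force introduces one scale, the trimer binding energy $B_3$.
In Ref.~\cite{Delfino2006}, the authors suggested that the binding energies of nuclei and nuclear matter scale with that of the triton, and Refs.~\cite{Konig2017,Kolck2017} formulated this as a conjecture about the unitary limit.
For nuclear matter to exist in this limit, the binding energy per particle, in units of $B_3$, has to stay bounded when the particle number and the cutoff are both increased.

The evidence is numerical.
The four-body binding energy is $4.611B_3$ \cite{Deltuva2010}, and quantum Monte Carlo (QMC) simulations of up to 60 unitary bosons show saturation \cite{Carlson2017}.
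For four-component unitary fermions, Ref.~\cite{Dawkins2020} reached eight particles and found $2.04\pm0.05$ times the four-body energy.
Contact theories have also been applied to some heavier nuclei \cite{Contessi2017,Schafer2021}.
However, Ref.~\cite{Rothman2026} recently argued that saturation fails, or is an artifact of dense packing, in several lattice Hamiltonians with attractive forces.

Rigorous results for fermions concern two components.
Moser and Seiringer proved the stability of the $N+1$ and $2+2$ systems \cite{Moser2017,Moser2018}.
Very recently, Goto \cite{Goto2026} proved that the energy of the equal-mass $N+M$ system is bounded below linearly in $N+M$, using Lieb's spin-reflection positivity \cite{Lieb1989}.
That is the closest result to ours, and it cannot hold for three or more components without a repulsion.
For bosons, a contact Hamiltonian that is bounded below was constructed with three- and four-body repulsions \cite{Ferretti2024}, and stabilization by a three-body force was studied for regular potentials \cite{Triay2026}.
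To our knowledge, no linear bound that is uniform in the cutoff was known for more than two fermionic components.

In this work, we prove such a bound and express it in terms of $B_3$.
A simple packing argument is not available, because the three-body force acts only among different components, and so it does not limit the number of particles in a small region.
Instead, we cover space with windows whose sizes adapt to the configuration, so that each contains at most two components.
The Pauli principle controls the energy inside the windows, and the three-body force pays for cutting the system into them.

This work is structured as follows.
Section~\ref{sec:model} presents the model and the results.
In Sec.~\ref{sec:two}, we derive the estimates needed for two components, and in Sec.~\ref{sec:four}, we use them to treat any number of components.
The connection with the trimer energy, which completes the proof, is made in Sec.~\ref{sec:trimer}.
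Nuclear matter and nuclei are discussed in Sec.~\ref{sec:nuclear}.
Finally, Sec.~\ref{sec:conc} lists the questions that remain open.

\section{Multi-component Fermi gases}
\label{sec:model}

\subsection{Two-body interaction}

We use units in which $\hbar^2/(2m)=1$, and we regularize the contact interaction with a cubic lattice of spacing $b$ \cite{Werner2012}.
The kinetic energy $K$ is the nearest-neighbor lattice Laplacian, with dispersion
\begin{equation}
K(k)=\frac{2}{b^2}\sum_{l=1}^3(1-\cos k_lb).
\end{equation}
In the Brillouin zone (BZ), $4k^2/\pi^2\le K(k)\le k^2$.

There are $q\ge3$ components, with operators $c_{sx}$, densities $n_{sx}=c^\dagger_{sx}c_{sx}$, and fixed populations $N_s$.
For a one-body matrix $M$, we write $[M]_s=\sum_{x,y}M(x,y)c^\dagger_{sx}c_{sy}$.
The Hamiltonian without the three-body force is
\begin{equation}
H_0=\sum_s[K]_s-\sum_{s<t}U_{st}\sum_x n_{sx}n_{tx}.
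\end{equation}
Let us define
\begin{equation}
\frac{2}{U(\kappa)}=b^3\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\,\frac{1}{K(k)+\kappa^2}.
\end{equation}
The coupling $U(\kappa)$ increases with $\kappa\ge0$ and produces a dimer with binding energy $B_2=2\kappa^2$.
The unitary point is $U(0)$.

With the nuclear case $q=4$ in mind, we call components 1 and 2 neutrons, and all the others protons.
The total number of particles is $A$, and the number of protons is $Z=A-N_1-N_2$.
We assume that the neutrons do not form a dimer,
\begin{equation}
\label{eq:couplings}
U_{12}\le U(0),\qquad U_{st}\le U(\kappa),\qquad 0\le\kappa\le 1/b .
\end{equation}
Jensen's inequality gives $U(\kappa)\le2(6/b^2+\kappa^2)\le14/b^2$.
By unitarity we mean that all couplings equal $U(0)$, and then we take $\kappa=0$.

\subsection{Three-body force}

For a triple $T$ of positions, we define the hyperradius $R$ and its regularized version $\sigma$ by
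\begin{equation}
R^2=\tfrac13\left(r_{12}^2+r_{13}^2+r_{23}^2\right),\qquad \sigma^2=R^2+b^2 .
\end{equation}
Note that $R^2\le\sum_{i=1}^3|x_i-z|^2$ for any point $z$, with equality at the center of mass.
The full Hamiltonian is
\begin{equation}
H=H_0+\sum_T W(T),
\end{equation}
where, as in Ref.~\cite{Dawkins2020}, the sum includes only triples of particles from three different components.
The potential $W$ is symmetric and translation invariant, takes values in $[0,\infty]$, and is not identically infinite.
We call it short-ranged if there are constants $\nu>2$ and $\Lambda>1$ such that
\begin{equation}
\label{eq:short}
W(T')\le\left(\frac{\sigma}{\sigma'}\right)^{\nu}W(T)
\quad\text{whenever }\sigma'\ge\Lambda\sigma ,
\end{equation}
where $\sigma$ and $\sigma'$ refer to $T$ and $T'$.

This condition does not restrict the strength of the force.
It holds for an on-site repulsion, for a hard core $R\ge R_0$ of any radius, and for $W_0\sigma^{-\nu}$.
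It also holds for the Gaussian regulator $W_0\exp[-R^2/(\beta b)^2]$, with $\nu=3$ and $\Lambda$ depending only on $\beta$, because the ratio $W(T')/W(T)$ is at most $\exp\{-[(\sigma'/\sigma)^2-1]/\beta^2\}$.

\subsection{Saturation}

We consider normalized states confined to a finite set $\Omega$ of sites, of any shape and of volume $V=b^3|\Omega|$.
Operator inequalities refer to these states.
The binding energy $B$ is the supremum of $-\expected{H}$ over all states and all $\Omega$.
We denote by $B_3$ its value for three different particles at unitarity, with the same $W$.
Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $W$ satisfy Eq.~(\ref{eq:short}). There are positive constants $c$ and $C$, depending only on $q$, $\nu$, and $\Lambda$, with the following properties.

(i) For any populations and any couplings that satisfy Eq.~(\ref{eq:couplings}),
\begin{equation}
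\label{eq:main}
H\ge c\,\frac{A^{5/3}}{V^{2/3}}-C\,Z\,(B_2+B_3).
\end{equation}
In particular, $B\le CZ(B_2+B_3)$.

(ii) At unitarity, with $N_1\ge N_2\ge\dots\ge N_q$,
\begin{equation}
\label{eq:twosided}
N_3B_3\le B\le (q-2)\,C\,N_3B_3 .
\end{equation}
\end{theorem}

Equation~(\ref{eq:twosided}) determines the binding energy up to a constant factor for every composition.
It follows from an inequality that does not involve $W$.
For each proton $j$, let $\sigma_j$ be the smallest $\sigma$ among the triples of different components that contain $j$, with $\sigma_j=\infty$ if there are none.

\begin{theorem}
\label{thm:hardy}
Under Eq.~(\ref{eq:couplings}), there are positive constants $c$ and $C_0$, depending only on $q$, such that
\begin{equation}
\label{eq:hardy}
H_0\ge c\,\frac{A^{5/3}}{V^{2/3}}-C_0\sum_{{\rm protons}\ j}\left(\frac{1}{\sigma_j^2}+\kappa^2\right).
\end{equation}
\end{theorem}

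In this sense, the three-body collapse is the only instability of the gas.
Each proton contributes one inverse-square term, however many particles surround it.

\section{Two-component gases}
\label{sec:two}

The estimates of this section are tools for the multi-component problem.
We need them with a weight $\chi(x)$, so we give a direct derivation.
For $\chi=1$, Eq.~(\ref{eq:local0}) below is the lattice stability bound of Ref.~\cite{Goto2026}.

\subsection{Pair density}

For a state $\Psi$, let $\gamma_s(x,y)=\expected{c^\dagger_{sx}c_{sy}}$, which is a matrix on $\Omega$ with $0\le\gamma_s\le1$.
The probability of finding a pair on a site is controlled by the matrix square root of $\gamma_s$.

\begin{lemma}
\label{lem:pair}
For $s\ne t$, $\expected{n_{sx}n_{tx}}\le\gamma_s^{1/2}(x,x)\,\gamma_t^{1/2}(x,x)$.
\end{lemma}

\begin{proof}
We use complex interpolation \cite{Stein1956}.
Let $c_s(f)=\sum_yf(y)c_{sy}$.
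The anticommutation relations imply that the operator norm of $c_s(f)$ is $\|f\|$, while $\|c_s(f)\Psi\|=\|\gamma_s^{1/2}f\|$.
Let $e_x$ be the unit vector at $x$, and $\Gamma_s=\gamma_s+\epsilon$ with $\epsilon>0$.
The function
\begin{equation}
F(w)=c_s\big(\Gamma_s^{1/4-w/2}e_x\big)\,c_t\big(\Gamma_t^{w/2-1/4}e_x\big)\Psi
\end{equation}
is analytic and bounded in the strip $0\le{\rm Re}\,w\le1$.
On the line ${\rm Re}\,w=0$, we use the operator norm for the first factor and let the second act on $\Psi$. This gives
\begin{equation}
\|F(w)\|\le\|\Gamma_s^{1/4}e_x\|\,\|\Gamma_t^{1/4}e_x\| .
\end{equation}
On ${\rm Re}\,w=1$, we anticommute the two factors and obtain the same bound.
By the three-lines theorem, it also holds for $F(1/2)=c_{sx}c_{tx}\Psi$.
Squaring and letting $\epsilon\to0$ gives the result. \qed
\end{proof}

\subsection{Local energy bounds}

Let $\chi$ be a real function on $\Omega$, viewed as a diagonal matrix, and consider
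\begin{equation}
H_\chi=[\chi K\chi]_s+[\chi K\chi]_t-U\sum_x\chi(x)^2n_{sx}n_{tx}.
\end{equation}
The weighted particle number is $N_\chi=[\chi^2]_s+[\chi^2]_t$.

\begin{lemma}
\label{lem:local}
If $U\le U(\kappa)$, then
\begin{equation}
\label{eq:local0}
H_\chi\ge-\kappa^2N_\chi .
\end{equation}
If $\mu>0$ and $U\le U(\sqrt\mu)$, then
\begin{equation}
\label{eq:local}
H_\chi\ge\mu N_\chi-C_1\mu^{5/2}b^3\sum_{x\in\Omega}\chi(x)^2 ,
\end{equation}
where $C_1$ is a numerical constant.
\end{lemma}

\begin{proof}
We may assume $U>0$.
Let $h$ be a translation-invariant operator with a bounded, even, and almost everywhere positive dispersion $h(k)$, such that $h^{-1}(x,x)\le2/U$.
For $\gamma=\gamma_s$ or $\gamma_t$, extended by zero outside $\Omega$, the Cauchy--Schwarz inequality gives
\begin{align}
\chi(x)^2\,\gamma^{1/2}(x,x)^2&=|\langle e_x,\chi\gamma^{1/2}e_x\rangle|^2\nonumber\\
&\le\frac2U\,\langle e_x,\gamma^{1/2}\chi h\chi\gamma^{1/2}e_x\rangle .
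\end{align}
We sum over $x$ and use Lemma~\ref{lem:pair}, together with $2uv\le u^2+v^2$, to find
\begin{equation}
\label{eq:h}
U\sum_x\chi(x)^2n_{sx}n_{tx}\le[\chi h\chi]_s+[\chi h\chi]_t .
\end{equation}
The choice $h=K+\kappa^2$ proves Eq.~(\ref{eq:local0}).

For Eq.~(\ref{eq:local}), we look for a decomposition $K-\mu=h-v$ with $v(k)\ge0$.
Let $k_0=10\sqrt\mu$.
If $k_0\ge\pi/b$, we take $h=K+\mu$ and $v=2\mu$, so that $v(x,x)\le2\mu(k_0b/\pi)^3$.
Otherwise, we take
\begin{equation}
h(k)=\begin{cases}k_0^2,&|k|<k_0,\\ K(k)-\mu,&|k|\ge k_0.\end{cases}
\end{equation}
Then $0\le v(k)\le2k_0^2$, and $v(k)$ vanishes for $|k|\ge k_0$, which gives $v(x,x)\le k_0^5b^3/(3\pi^2)$.
To check the condition on $h$, note that
\begin{equation}
\int_{|k|<k_0}\!\!d^3k\left[\frac1{K+\mu}-\frac1h\right]\ge4\pi k_0\left(\frac23-\frac{\pi}{20}\right)>2\pi k_0 .
\end{equation}
In the rest of the zone, $K\ge40\mu$, and
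\begin{equation}
\frac1h-\frac1{K+\mu}=\frac{2\mu}{K^2-\mu^2}\le\frac{13\mu}{k^4}.
\end{equation}
The integral of this term is at most $0.52\pi k_0$.
Hence, $h^{-1}(x,x)\le2/U(\sqrt\mu)\le2/U$.

In both cases, $2v(x,x)\le C_1\mu^{5/2}b^3$, and Eq.~(\ref{eq:h}) yields
\begin{equation}
\expected{H_\chi-\mu N_\chi}\ge-\Tr\left[\chi v\chi\,(\gamma_s+\gamma_t)\right].
\end{equation}
Since $\chi v\chi\ge0$ and $\gamma_s+\gamma_t\le2$, the trace is at most $2v(x,x)\sum_{y\in\Omega}\chi(y)^2$. \qed
\end{proof}

\section{From two to many components}
\label{sec:four}

\subsection{The three-body hard core}
\label{sec:hard}

We start with the hard core, for which windows of one size are enough.
This is a version of the sliding localization of Ref.~\cite{Conlon1988}.

A window $\omega=(z,\ell)$ is the open ball $Q_\omega$ of radius $\ell$ centered at $z\in\mathbb R^3$.
Let $\phi\ge0$ be the lowest Dirichlet mode of the unit ball, extended by zero, with $\int\phi^2=1$ and $\int|\partial_l\phi|^2=\pi^2/3$.
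We set $\phi_\omega(x)=\phi((x-z)/\ell)$.
For any site $x$ and any neighbor $y$,
\begin{align}
&\int\frac{d^3z}{\ell^3}\,\phi_\omega(x)^2=1,\label{eq:phi1}\\
&\int\frac{d^3z}{\ell^3}\,[\phi_\omega(x)-\phi_\omega(y)]^2\le\frac{\pi^2b^2}{3\ell^2}.\label{eq:phi2}
\end{align}

Given a weight $\chi_\omega\ge0$ supported in $Q_\omega$, we define
\begin{equation}
\label{eq:Homega}
H_\omega=\sum_s[\chi_\omega K\chi_\omega]_s-\sum_{s<t}U_{st}\sum_x\chi_\omega(x)^2n_{sx}n_{tx}.
\end{equation}
This operator moves particles only inside $Q_\omega$.
It therefore preserves the \emph{blocks} in which the configuration outside $Q_\omega$ and the population of each component inside $Q_\omega$ are fixed.
On a block with at most two components in the window, Lemma~\ref{lem:local} applies.

Suppose that $\int d\omega\,\chi_\omega(x)^2=1$ for some measure $d\omega$.
In the occupation basis, $H_0-\int d\omega\,H_\omega$ has no diagonal elements.
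Its element for a hop from $x$ to $y$ has modulus $\varepsilon(x,y)/b^2$, where
\begin{equation}
\label{eq:eps}
\varepsilon(x,y)=1-\int d\omega\,\chi_\omega(x)\chi_\omega(y)\in[0,1].
\end{equation}
A Hermitian matrix is bounded below by its diagonal minus the diagonal matrix of the absolute off-diagonal row sums. Hence,
\begin{equation}
\label{eq:ims}
H_0-\int d\omega\,H_\omega\ge-\frac1{b^2}\sum_{i=1}^A\sum_{y\sim x_i}\varepsilon(x_i,y),
\end{equation}
where $y$ runs over the six neighbors of the position $x_i$ of particle $i$.

For a hard core of radius $R_0$, we take $\ell=R_0/\sqrt3$, $\chi_\omega=\phi_\omega$, and $d\omega=d^3z/\ell^3$.
Three points in a window have $R<R_0$, so an allowed configuration has at most two components in every window.
Equation~(\ref{eq:local0}) gives $\int d\omega\,\expected{H_\omega}\ge-\kappa^2A$ for allowed states, and Eq.~(\ref{eq:phi2}) gives $\varepsilon\le\pi^2b^2/(6\ell^2)$.
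Restoring the units, we arrive at
\begin{equation}
\label{eq:hard}
\frac BA\le\frac{B_2}{2}+\frac{3\pi^2\hbar^2}{2mR_0^2},
\end{equation}
for every $A$, $q$, and $b$.

\subsection{Windows of variable size}
\label{sec:windows}

A soft repulsion allows three components to meet, and the windows must shrink where this happens.
We use a continuous analog of the Whitney decomposition \cite{Stein1970}.
Combining local exclusion with such coverings is a known strategy for Lieb--Thirring inequalities, see Ref.~\cite{Lundholm2013}.
Here the covering depends on the configuration, and we must ensure that it is not changed by the hopping inside a window.

Let us fix a configuration.
We call a closed ball \emph{mixed} if it contains three different components, or if it contains a proton and has radius at least $1/\kappa$.
The second alternative is absent for $\kappa=0$.
Whether mixed balls exist depends only on the populations.
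If there are none, at most two components are present, their coupling is at most $U(0)$, and Eq.~(\ref{eq:local}) with $\chi=1$ gives
\begin{equation}
\label{eq:trivial}
H_0\ge\mu A-C_1\mu^{5/2}V .
\end{equation}
From now on, we assume that they exist.

For $x\in\mathbb R^3$, let $d(x)$ be the smallest radius of a mixed ball centered at $x$, and let
\begin{equation}
D(x)=\sqrt{d(x)^2+b^2}.
\end{equation}
A ball that contains a mixed ball is mixed, so $d$ and $D$ are Lipschitz functions with constant 1.
We have $d(x)=0$ only at sites with three or more particles, which we call \emph{crowded}.

Let $g_\omega=1$ if $3\ell<d(z)$, and $g_\omega=0$ otherwise.
For $x\in Q_\omega$, the Lipschitz property implies
\begin{equation}
\label{eq:g}
g_\omega=\begin{cases}1,&\text{if }\ell\le d(x)/4,\\0,&\text{if }\ell\ge d(x)/2.\end{cases}
\end{equation}
We now integrate over both centers and sizes, with $d\omega=4\,d^3z\,d\ell/\ell^4$, and define
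\begin{align}
S_\ell(x)&=\int_{\ell'>\ell}d\omega'\,g_{\omega'}\,\phi_{\omega'}(x)^2,\\
\chi_\omega(x)&=g_\omega\,\phi_\omega(x)\,e^{-S_\ell(x)/2}.
\end{align}
The exponential removes the weight already assigned to larger windows.
By Eqs.~(\ref{eq:phi1}) and (\ref{eq:g}), $S_\ell(x)$ vanishes for $\ell\ge d(x)/2$.
At a site that is not crowded, $-\partial_\ell S_\ell=4/\ell$ for $\ell<d(x)/4$, and so
\begin{equation}
\label{eq:S}
e^{-S_\ell(x)}\le\min\{1,[4\ell/d(x)]^4\}.
\end{equation}
At such a site,
\begin{equation}
\label{eq:unity}
\int d\omega\,\chi_\omega(x)^2=\int_0^\infty d\ell\;\partial_\ell\,e^{-S_\ell(x)}=1 .
\end{equation}
At a crowded site, all the $\chi_\omega$ vanish.

\begin{lemma}
\label{lem:block}
The function $\chi_\omega$ is the same for all configurations in a block of $\omega$. So is $d(z)$, if $g_\omega=1$.
\end{lemma}

\begin{proof}
Moving particles inside $Q_\omega$ does not change the populations of any ball that contains $Q_\omega$.
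The value of $g_\omega$ is determined by the closed ball of radius $3\ell$ around $z$.
If $g_\omega=1$, then $d(z)$ is determined by larger concentric balls.
Finally, a window $\omega'$ contributes to $S_\ell(x)$, with $x\in Q_\omega$, only if $\ell'>\ell$ and $|x-z'|<\ell'$.
In that case, $Q_\omega$ lies within the distance $\ell'+2\ell<3\ell'$ of $z'$, and $g_{\omega'}$ is also unchanged. \qed
\end{proof}

Thus, Eq.~(\ref{eq:Homega}) still defines a Hermitian operator, block by block, and on each block the weight is a fixed function.

\subsection{Energy balance}

First, we estimate the energy inside the windows.
For $\mu>0$ and $g_\omega=1$, we choose
\begin{equation}
\mu_\omega=\mu+1800/D(z)^2,
\end{equation}
which is constant on each block by Lemma~\ref{lem:block}.
The window contains at most two components.
If one of them is a proton, then $3\ell<d(z)\le\max\{\ell,1/\kappa\}$.
This requires $d(z)\le1/\kappa$, and hence $\mu_\omega\ge\kappa^2$.
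If there is no proton, the coupling is at most $U(0)$.
In either case, we can apply Eq.~(\ref{eq:local}) with $\mu_\omega$ in place of $\mu$.

For $x\in Q_\omega$, we have $|D(x)-D(z)|<\ell<D(z)/3$, so that
\begin{equation}
\mu+\frac{800}{D(x)^2}\le\mu_\omega\le\mu+\frac{3200}{D(x)^2}.
\end{equation}
Integrating over the windows with Eq.~(\ref{eq:unity}), we obtain
\begin{align}
\int d\omega\,H_\omega\ge{}&\sideset{}{'}\sum_i\left[\mu+\frac{800}{D(x_i)^2}\right]\nonumber\\
&-C_1b^3\sum_{x\in\Omega}\left[\mu+\frac{3200}{D(x)^2}\right]^{5/2},
\label{eq:inside}
\end{align}
where the prime omits the particles on crowded sites.

Next, we estimate the cost of the localization.
By Lemma~\ref{lem:block}, the hopping elements of $H_0-\int d\omega\,H_\omega$ are still given by Eq.~(\ref{eq:eps}), which can be evaluated either before or after the hop.
Consider a site $x$ with $d=d(x)>b$ and a neighbor $y$, for which $d(y)\ge d-b>0$.
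The function
\begin{equation}
P_\ell=e^{-[S_\ell(x)+S_\ell(y)]/2}
\end{equation}
increases from 0 to 1 with $\ell$.
Integrating its derivative gives
\begin{equation}
1=\frac12\int d\omega\,g_\omega\left[\phi_\omega(x)^2+\phi_\omega(y)^2\right]P_\ell ,
\end{equation}
and subtracting $\int d\omega\,\chi_\omega(x)\chi_\omega(y)$ leaves
\begin{equation}
\varepsilon(x,y)=\frac12\int d\omega\,g_\omega\left[\phi_\omega(x)-\phi_\omega(y)\right]^2P_\ell .
\end{equation}
With $\ell_0=(d-b)/4$, Eqs.~(\ref{eq:phi2}) and (\ref{eq:S}) imply
\begin{equation}
\varepsilon\le\frac{2\pi^2b^2}{3}\int_0^\infty\frac{d\ell}{\ell^3}\min\left\{1,\frac{\ell^4}{\ell_0^4}\right\}
=\frac{32\pi^2b^2}{3(d-b)^2}.
\end{equation}
The six hops from $x$ therefore cost at most $64\pi^2/(d-b)^2$.
Since $\varepsilon\le1$, they also cost at most $6/b^2$, for any $d$.
Using the first bound for $d>11.5\,b$, and the second otherwise, the cost is at most $800/D(x)^2$.

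A crowded site is not covered by any window, so its diagonal terms remain in $H_0-\int d\omega\,H_\omega$.
The kinetic term, $6/b^2$ per particle, compensates the hops, and the interaction is at least $-7q^2/b^2$.
If there are $N_c$ crowded sites, Eq.~(\ref{eq:ims}) is replaced by
\begin{equation}
\label{eq:outside}
H_0-\int d\omega\,H_\omega\ge-\sideset{}{'}\sum_i\frac{800}{D(x_i)^2}-\frac{7q^2N_c}{b^2}.
\end{equation}

When we add Eqs.~(\ref{eq:inside}) and (\ref{eq:outside}), the Fermi pressure in the windows cancels the first term of Eq.~(\ref{eq:outside}).
A crowded site holds at most $q$ particles and has $D=b$.
Including its particles in the term $\mu A$, its total cost is at most $q\mu+7q^2/b^2\le7q^2b^3(\mu+b^{-2})^{5/2}$.
We conclude that
\begin{equation}
\label{eq:key}
H_0\ge\mu A-C_2\,\mu^{5/2}V-C_2\,b^3\sum_{x\in\Omega}\frac1{D(x)^5},
\end{equation}
with $C_2$ depending only on $q$.

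\subsection{Counting the protons}

Every mixed ball contains a proton.
Hence, for each site $x$, there is a proton $j$ with $|x-x_j|\le d(x)$, and then $D(x_j)\le2D(x)$.
It follows that $3D(x)\ge|x-x_j|+D(x_j)$.
Since $D(x_j)\ge b$, comparison of the sum with an integral gives
\begin{align}
b^3\sum_x\frac1{D(x)^5}&\le\sum_j\sum_x\frac{3^5\,b^3}{[\,|x-x_j|+D(x_j)]^5}\nonumber\\
&\le C_3\sum_j\frac1{D(x_j)^2},
\label{eq:count}
\end{align}
where $C_3$ is a numerical constant.

If $d(x_j)\ge1/\kappa$, then $D(x_j)^{-2}\le\kappa^2$.
Otherwise, two particles that differ in component from $j$ and from each other lie within $d(x_j)$ of it.
They form with $j$ a triple with $R^2\le2d(x_j)^2$, so that $D(x_j)^{-2}\le2/\sigma_j^2$.
We insert these bounds in Eqs.~(\ref{eq:key}) and (\ref{eq:count}) and maximize over $\mu$.
The same optimization applies to Eq.~(\ref{eq:trivial}).
This proves Theorem~\ref{thm:hardy}. \qed

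\section{The trimer}
\label{sec:trimer}

\subsection{Efimov attraction}

It remains to relate the strength of the repulsion to $B_3$.
The Efimov effect is known to occur on a lattice \cite{Albeverio2004}.
We need a trial state at every length scale, which we construct explicitly.

\begin{lemma}
\label{lem:efimov}
There are numerical constants $c_0,r_0>0$ such that, for every $r\ge r_0b$, three different particles at unitarity have a finitely supported state with $R>r$ and $\expected{H_0}\le-c_0/r^2$.
\end{lemma}

\begin{proof}
By scaling, we set $b=1$.
The lattice Green's function $\mathcal G(x)=K^{-1}(x,0)$ is positive, behaves as $1/(4\pi|x|)$ at large distances \cite{Lawler2010}, and obeys $U(0)\mathcal G(0)=2$.
Let $\mathcal G_{ij}=\mathcal G(x_i-x_j)$, let $\delta_{ij}$ be the indicator of $x_i=x_j$, and let $u=\mathcal G_{12}+\mathcal G_{13}+\mathcal G_{23}$.
At unitarity, $H_0\mathcal G_{12}=-U(0)(\delta_{13}+\delta_{23})\mathcal G_{12}$.
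Summing over the pairs, and using $u\ge\mathcal G(0)$ when two particles coincide, we find
\begin{equation}
u\,H_0u\le-4\sum_{\rm cyclic}\delta_{12}\,\mathcal G_{13}.
\end{equation}
For a real, finitely supported function $f$ of $X=(x_1,x_2,x_3)$, summation by parts gives
\begin{align}
\langle fu,H_0fu\rangle={}&\sum_{\{X,X'\}}u(X)u(X')[f(X)-f(X')]^2\nonumber\\
&+\sum_Xf^2\,u\,H_0u ,
\label{eq:gs}
\end{align}
where the first sum runs over the bonds of $\mathbb Z^9$.

We use the orthogonal Jacobi coordinates
\begin{equation}
\xi=\frac{x_1-x_2}{\sqrt2},\qquad\zeta=\frac{x_1+x_2-2x_3}{\sqrt6},
\end{equation}
and $Y=(x_1+x_2+x_3)/\sqrt3$, for which $R^2=\xi^2+\zeta^2$.
We take $f=F_1(R/r)F_2(Y/r)$, where both factors are smooth and compactly supported, $F_1$ is supported in $(1,\infty)$, and $\int F_2^2=1$.
As $r\to\infty$, the sums become integrals in which $u$ is replaced by $u_0=\sum_{i<j}1/(4\pi r_{ij})$.
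This follows from dominated convergence, because $\mathcal G(x)\le{\rm const}/(1+|x|)$ and $r_{ij}^{-2}$ is locally integrable.

To compute the integrals, we write $|\xi|=R\sin\alpha$.
The normalized measure on the hypersphere, whose area is $\pi^3$, is $(16/\pi)\sin^2\alpha\cos^2\alpha\,d\alpha$.
The average of $R^2/\xi^2$ is 4.
Another pair has the coordinate $\xi'=(\xi+\sqrt3\zeta)/2$.
By Newton's theorem, the average of $R/|\xi'|$ over the direction of $\zeta$ is $2/\max\{\sin\alpha,\sqrt3\cos\alpha\}$.
The average of $R^2/(|\xi||\xi'|)$ is then
\begin{equation}
\frac{32}{\pi}\left[\int_0^{\pi/3}\!\frac{\sin\alpha\cos\alpha}{\sqrt3}\,d\alpha+\int_{\pi/3}^{\pi/2}\!\cos^2\alpha\,d\alpha\right]=\frac83 .
\end{equation}
Hence, the integral of $R^2u_0^2$ over the hypersphere is $\pi^3(3\cdot4+6\cdot8/3)/(32\pi^2)=7\pi/8$.
In the last term of Eq.~(\ref{eq:gs}), $\delta_{12}$ becomes $2^{-3/2}\delta^3(\xi)$ and $r_{13}=\sqrt{3/2}\,|\zeta|$.
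Collecting the three pairs,
\begin{align}
\limsup_{r\to\infty}\frac{\langle fu,H_0fu\rangle}{r^5}\le{}&\frac{7\pi}8\int R^3F_1'^2-2\sqrt3\int RF_1^2\nonumber\\
&+\frac{7\pi}8\int R^3F_1^2\int|\nabla F_2|^2 .
\end{align}

For $F_1=\psi(\ln R)/R$, the ratio of $\int R^3F_1'^2$ to $\int RF_1^2$ is $1+\int\psi'^2/\int\psi^2$, which can be made arbitrarily close to 1.
Since $7\pi/8<2\sqrt3$, we can fix $F_1$, and then a wide enough $F_2$, so that the right-hand side is negative.
Finally, $\|fu\|^2/r^7$ tends to a positive constant, which gives the claim. \qed
\end{proof}

\subsection{The three-body scale}
\label{sec:scale}

We can now prove Theorem~\ref{thm:main}.
Let $\sigma_*$ be the smallest value of $\sigma$ among the triples with
\begin{equation}
W(T)<3C_0/\sigma^2 .
\end{equation}
Such triples exist because Eq.~(\ref{eq:short}) makes $W$ decay faster than $\sigma^{-2}$.
The minimum is attained at some $T_*$ because the values of $\sigma$ are discrete.

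Consider a proton $j$.
If $\sigma_j<\sigma_*$, the triple $T_j$ that defines $\sigma_j$ obeys $C_0/\sigma_j^2\le W(T_j)/3$.
Otherwise, $C_0/\sigma_j^2\le C_0/\sigma_*^2$.
Each triple is used by at most three protons, and $W\ge0$, so Theorem~\ref{thm:hardy} gives
\begin{equation}
\label{eq:sigmastar}
H\ge c\,\frac{A^{5/3}}{V^{2/3}}-C_0Z\left(\frac1{\sigma_*^2}+\kappa^2\right).
\end{equation}

Beyond $\sigma_*$, the repulsion soon becomes too weak to prevent binding.
Let us choose $L\ge\max\{\Lambda,r_0\}$ such that $3C_0L^{2-\nu}\le c_0/2$, and set $r=L\sigma_*\ge r_0b$.
For a triple with $R>r$, Eq.~(\ref{eq:short}) applied to $T_*$ yields
\begin{equation}
W\le L^{-\nu}\,\frac{3C_0}{\sigma_*^2}\le\frac{c_0}{2r^2}.
\end{equation}
The state of Lemma~\ref{lem:efimov} thus has $\expected{H}\le-c_0/(2r^2)$.
Together with Eq.~(\ref{eq:sigmastar}) for $Z=1$ and $\kappa=0$, this shows that
\begin{equation}
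\label{eq:B3}
\frac{c_0}{2L^2\sigma_*^2}\le B_3\le\frac{C_0}{\sigma_*^2}.
\end{equation}
Equations~(\ref{eq:sigmastar}) and (\ref{eq:B3}) prove part (i).

At unitarity, we may label the two most populated components as neutrons.
Then $Z\le(q-2)N_3$, which gives the upper bound in part (ii).
For the lower bound, we take $N_3$ finitely supported trimer states with energies arbitrarily close to $-B_3$, and we put each remaining particle in a wide wave packet.
When all these pieces are moved far apart, there are no exchange terms, and the interaction between them tends to zero.
Hence, $B\ge N_3B_3$. \qed

\medskip
For the Gaussian regulator, $B_3$ is continuous in $W_0$, and $\sigma_*$ grows without bound as $W_0$ increases.
By Eq.~(\ref{eq:B3}), any value of $B_3$ can be kept fixed as $b\to0$ by adjusting $W_0$.
This is the usual renormalization condition, and Theorem~\ref{thm:main} holds uniformly along this limit.

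\section{Nuclear physics}
\label{sec:nuclear}

\subsection{Symmetric nuclear matter}

Let us take $q=4$ and equal populations, at unitarity.
Placing two clusters far apart shows that $B$ is superadditive.
By Fekete's lemma and Eq.~(\ref{eq:twosided}), the saturation energy exists, and
\begin{equation}
\frac14\le\lim_{A\to\infty}\frac{B}{A\,B_3}\le\frac C2 .
\end{equation}
This holds whether the ground state is a liquid or a gas of $\alpha$ particles.

The density is also controlled.
According to Eq.~(\ref{eq:main}), a state of density $n=A/V$ can have negative energy only if
\begin{equation}
\label{eq:density}
n<\left[\frac Cc\,\frac ZA\,(B_2+B_3)\right]^{3/2}.
\end{equation}
The filling $nb^3$ of such a state tends to zero as $b\to0$ at fixed $B_2$ and $B_3$.
Hence, saturation in this model is not caused by the dense packing discussed in Ref.~\cite{Rothman2026}.

\subsection{Asymmetric nuclear matter and nuclei}

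At leading order, nucleons have different couplings in the singlet and triplet $s$-wave channels.
The singlet coupling is below $U(0)$, and the triplet one is $U(\kappa)$, with $B_2$ the deuteron binding energy.
The on-site $nn$ state is an eigenstate of this interaction with the singlet coupling.
On its orthogonal complement, the attraction is at most $U(\kappa)$.
The interaction is therefore bounded below by one that satisfies Eq.~(\ref{eq:couplings}).
Adding the Coulomb repulsion, or letting $W$ act on all triples, only raises the energy.

Since the roles of protons and neutrons can be exchanged, a nucleus with $N$ neutrons and $Z$ protons obeys
\begin{equation}
B\le C\min\{N,Z\}\,(B_2+B_3),
\end{equation}
where $B_3$ is still the trimer energy at unitarity.
Thus, the total binding energy of an isotopic chain is bounded, however many neutrons are added.
Equation~(\ref{eq:density}) also shows that the density of self-bound matter vanishes at least as fast as $(Z/A)^{3/2}$ when we approach neutron matter.

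\subsection{A scale-invariant four-component gas}

The inverse square in Theorem~\ref{thm:hardy} is the correct power.
Let us take $W=\lambda/\sigma^2$ at unitarity, which introduces no length other than $b$.
For $\lambda<c_0$, Lemma~\ref{lem:efimov} shows that $B_3$ diverges at least as $b^{-2}$.
For $\lambda\ge3C_0$, the argument of Sec.~\ref{sec:scale} gives $H\ge cA^{5/3}/V^{2/3}$.
In this case, no cluster of any size is bound, and the energy is at least a fixed fraction of that of the free gas.
This is the analog, for more than two components, of a positive Bertsch parameter.

\section{Conclusions and outlook}
\label{sec:conc}

In conclusion, we showed that one three-body repulsion makes resonant fermions with any fixed number of components saturate, uniformly in the cutoff.
At unitarity, the binding energy equals $N_3B_3$ up to a bounded factor, for all populations.
This extends the stability of the two-component gas \cite{Goto2026} to the four-component case highlighted in Ref.~\cite{Madeira2021}, and it establishes the energy scale conjectured in Refs.~\cite{Delfino2006,Konig2017,Kolck2017} in the form of bounds.

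The constants are far from realistic.
For the hard core, $B_3\approx\hbar^2/[2m(15.3R_0)^2]$ in the continuum \cite{Carlson2017}, and Eq.~(\ref{eq:hard}) gives $B/A\lesssim7\times10^3B_3$, while the $\alpha$ particle has $B/A\approx1.15B_3$.
Our bounds do not decide whether eight particles bind \cite{Dawkins2020}.
Also, we proved that $B/(N_3B_3)$ stays in a fixed interval as $b\to0$, but not that it converges to a universal number.

We assumed equal masses and an on-site two-body interaction.
Some restriction on the regulator is necessary.
With a purely attractive local potential of fixed range in the continuum, the attraction between two components can grow as $A^2$, while the kinetic energy grows only as $A^{5/3}$.
We also did not treat three-body forces that act only in the totally antisymmetric spin-isospin channel.

Finally, each window contains only a two-component gas, whose equation of state is known from cold-atom experiments and QMC simulations.
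Using that information in place of Eq.~(\ref{eq:local}) could be a way to make these bounds quantitative.

\begin{thebibliography}{99}

\bibitem{Madeira2021}
L.~Madeira, V.S. Bagnato, \emph{Cold atoms beyond atomic physics}, arXiv:2102.10385 (2021)

\bibitem{Thomas1935}
L.H. Thomas, Phys. Rev. \textbf{47}, 903 (1935)

\bibitem{Efimov1970}
V.~Efimov, Phys. Lett. B \textbf{33}, 563 (1970)

\bibitem{Bedaque1999}
P.F. Bedaque, H.W. Hammer, U.~van Kolck, Phys. Rev. Lett. \textbf{82}, 463 (1999)

\bibitem{Delfino2006}
A.~Delfino, T.~Frederico, V.S. Tim\'oteo, L.~Tomio, Phys. Lett. B \textbf{634}, 185 (2006)

\bibitem{Konig2017}
S.~K\"onig, H.W. Grie{\ss}hammer, H.W. Hammer, U.~van Kolck, Phys. Rev. Lett. \textbf{118}, 202501 (2017)

\bibitem{Kolck2017}
U.~van Kolck, Few-Body Syst. \textbf{58}, 112 (2017)

\bibitem{Deltuva2010}
A.~Deltuva, Phys. Rev. A \textbf{82}, 040701(R) (2010)

\bibitem{Carlson2017}
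J.~Carlson, S.~Gandolfi, U.~van Kolck, S.A. Vitiello, Phys. Rev. Lett. \textbf{119}, 223002 (2017)

\bibitem{Dawkins2020}
W.G. Dawkins, J.~Carlson, U.~van Kolck, A.~Gezerlis, Phys. Rev. Lett. \textbf{124}, 143402 (2020)

\bibitem{Contessi2017}
L.~Contessi, A.~Lovato, F.~Pederiva, A.~Roggero, J.~Kirscher, U.~van Kolck, Phys. Lett. B \textbf{772}, 839 (2017)

\bibitem{Schafer2021}
M.~Sch\"afer, L.~Contessi, J.~Kirscher, J.~Mare\v{s}, Phys. Lett. B \textbf{816}, 136194 (2021)

\bibitem{Rothman2026}
M.~Rothman, G.~Hagen, M.~Heinz, T.~Papenbrock, \emph{Saturation of nuclear binding from lattice Hamiltonians}, arXiv:2606.12166 (2026)

\bibitem{Moser2017}
T.~Moser, R.~Seiringer, Commun. Math. Phys. \textbf{356}, 329 (2017)

\bibitem{Moser2018}
T.~Moser, R.~Seiringer, Math. Phys. Anal. Geom. \textbf{21}, 19 (2018)

\bibitem{Goto2026}
Y.~Goto, \emph{Stability and thermodynamic limit of $N+M$ fermion systems with point interactions}, arXiv:2612.22150 (2026)

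\bibitem{Lieb1989}
E.H. Lieb, Phys. Rev. Lett. \textbf{62}, 1201 (1989)

\bibitem{Ferretti2024}
D.~Ferretti, A.~Teta, \emph{Hamiltonian for a Bose gas with contact interactions}, arXiv:2403.12594 (2024)

\bibitem{Triay2026}
A.~Triay, F.L.A. Visconti, \emph{Stability of attractive 3D Bose gases with repulsive three-body interactions}, arXiv:2610.37565 (2026)

\bibitem{Werner2012}
F.~Werner, Y.~Castin, Phys. Rev. A \textbf{86}, 013626 (2012)

\bibitem{Stein1956}
E.M. Stein, Trans. Am. Math. Soc. \textbf{83}, 482 (1956)

\bibitem{Conlon1988}
J.G. Conlon, E.H. Lieb, H.T. Yau, Commun. Math. Phys. \textbf{116}, 417 (1988)

\bibitem{Stein1970}
E.M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions} (Princeton University Press, 1970)

\bibitem{Lundholm2013}
D.~Lundholm, J.P. Solovej, Commun. Math. Phys. \textbf{322}, 883 (2013)

\bibitem{Albeverio2004}
S.~Albeverio, S.N. Lakaev, Z.I. Muminov, Ann. Henri Poincar\'e \textbf{5}, 743 (2004)

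\bibitem{Lawler2010}
G.F. Lawler, V.~Limic, \emph{Random Walk: A Modern Introduction} (Cambridge University Press, 2010), Sec.~4.3

\end{thebibliography}

\end{document}
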